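\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hml}{\operatorname{H}}
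\newcommand{\detid}{\operatorname{I}}
\newcommand{\univ}{\operatorname{U}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}

\title[Arithmetic pseudo-Frobenius numbers and linkage]{Arithmetic pseudo-Frobenius numbers, linkage, and non-determinantal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C40, Secondary 13F65, 13H10, 14M06}
\keywords{Numerical semigroup ring, pseudo-Frobenius number, determinantal ideal, canonical module, licci ideal}

\begin{document}
\begin{abstract}
Cuong, Kien, Matsuoka, and Truong conjectured that an $n$-generated numerical semigroup ring is defined by the maximal minors of a $2\times n$ matrix whenever its pseudo-Frobenius numbers form an arithmetic progression of length $n-1$, that is, whenever its canonical module is minimally generated by $1,u,\ldots,u^{n-2}$ for a homogeneous element $u$. We show that the conclusion holds if and only if an associated Artinian Gorenstein ideal is licci. This proves the conjecture, for every $n$, for nearly Gorenstein semigroups, for multiplicity less than $4n$, and when the factorizations of the term preceding the progression differ in at most three coordinates. We also show that the same statement for reduced graded curves is false for every $n\ge8$. The counterexamples are not monomial curves, and the conjecture for arbitrary numerical semigroups remains open.
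\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ and a numerical semigroup $H$ with minimal generators $a_1,\ldots,a_n$, where $n\ge3$. We grade $S=k[X_1,\ldots,X_n]$ by $\deg X_i=a_i$ and present the semigroup ring as
\[
R=k[H]=S/I_H\subseteq k[t],\qquad X_i\longmapsto t^{a_i}.
\]
Put $\n=(X_1,\ldots,X_n)$. An integer $f\notin H$ is a \emph{pseudo-Frobenius number} if $f+a_i\in H$ for all $i$. These numbers form a finite set $\PF(H)$, and the elements $t^{-f}$ with $f\in\PF(H)$ minimally generate the canonical module of $R$ \cite{GW}. We write $\detid_2(M)$ for the ideal of $2\times2$ minors of a matrix $M$. This paper concerns the following conjecture; see \cite[Conjecture~1.1]{KMO}.

\begin{conjecture}[Cuong--Kien--Matsuoka--Truong]\label{conj:main}
The two conditions below are equivalent.
\begin{enumerate}
\item[\textup{(PP)}] For a suitable order of the generators and suitable positive integers $\ell_i,m_i$,
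\[
I_H=\detid_2\begin{pmatrix}
X_1^{\ell_1}&X_2^{\ell_2}&\cdots&X_n^{\ell_n}\\
X_2^{m_2}&X_3^{m_3}&\cdots&X_1^{m_1}
\end{pmatrix}.
\]
\item[\textup{(AP)}] $\PF(H)=\{h+\alpha,h+2\alpha,\ldots,h+(n-1)\alpha\}$ for some integers $h$ and $\alpha>0$.
\end{enumerate}
\end{conjecture}

The Eagon--Northcott complex gives \textup{(PP)} $\Rightarrow$ \textup{(AP)} \cite{KM}. The converse has been established when $h=0$ \cite{GKMT}, in maximal embedding dimension \cite{KM}, in the stretched case \cite{KMO}, and for multiplicity at most $2n-2$ \cite{Takahashi}. Kien \cite{Kien} proved it when $h$ has only one factorization, and Murai and Takahashi \cite{MT} gave a numerical criterion for \textup{(PP)}. Most recently, Kobayashi and Matsuoka \cite{KoM} settled the Golod case and the case $n=4$.

Under \textup{(AP)}, both $h$ and $h^+=h+n\alpha$ lie in $H$. For $x\in H$, let
\[
J_x=I_H+(p\mid p\text{ is a monomial with }x-\deg p\notin H).
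\]
The ring $S/J_x$ is Artinian and Gorenstein. A key step in \cite{KoM} is that \textup{(PP)} holds if $J_h$ and $J_{h^+}$ are both complete intersections. Our first theorem requires only that one of them be \emph{licci}, that is, in the linkage class of a complete intersection after localizing at $\n$.

\begin{theorem}\label{thm:main}
If \textup{(AP)} holds, then the following conditions are equivalent.
\begin{enumerate}
\item Condition \textup{(PP)} holds.
\item The ideal $J_h$ is licci.
\item The ideal $J_{h^+}$ is licci.
\item The Betti number $\beta^S_{n-2}(R)$ is less than $n^2-4$.
\end{enumerate}
\end{theorem}

Gorenstein ideals of height at most three are licci, and this leads to conditions that can be read off from $H$. By a \emph{run} we mean a maximal subset of $H$ of the form $\{s,s+\alpha,s+2\alpha,\ldots\}$, finite or infinite. The \emph{residue} $\res(H)$ is the colength of the trace of the canonical module of $R$, and $H$ is \emph{nearly Gorenstein} if $\res(H)\le1$ \cite{HHS}.

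\begin{corollary}\label{cor:main}
Condition \textup{(AP)} implies \textup{(PP)} in each of the following cases.
\begin{enumerate}
\item All but at most three of the generators $a_i$ have the same coefficient in every factorization of $h$.
\item At most three runs consist entirely of minimal generators of $H$.
\item $\res(H)\le4$; in particular, $H$ is nearly Gorenstein.
\item The multiplicity of $H$ is less than $4n$.
\end{enumerate}
\end{corollary}

Case (1) contains Kien's theorem and the case $h=0$. Case (4) contains the results of \cite{KM} and \cite{Takahashi} quoted above.

Condition \textup{(AP)} says that the canonical module is minimally generated by $1,u,\ldots,u^{n-2}$, where $u=t^\alpha$. This makes sense for any reduced graded ring of dimension one. It is natural to hope that it forces a determinantal presentation in that generality, so that the conjecture would follow from duality alone. Our second theorem shows that it does not, and that the length of the progression is not even bounded in terms of the embedding dimension.

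\begin{theorem}\label{thm:counter}
Let $k$ be algebraically closed of characteristic zero, and let $n\ge8$ and $r\ge n-1$. There is a finite set of points in $\PP^{n-1}$, contained in no hyperplane, whose homogeneous coordinate ring $R=k[X_1,\ldots,X_n]/I$ has the following properties.
\begin{enumerate}
\item Up to a shift, the canonical module of $R$ is the fractional ideal minimally generated by $1,u,\ldots,u^{r-1}$, where $u$ is a homogeneous element of degree one in the total ring of fractions.
\item There is no $2\times n$ matrix $M$ with entries in $\n$ such that $I=\detid_2(M)$.
\end{enumerate}
\end{theorem}

We neither prove nor disprove Conjecture~\ref{conj:main} itself. By Theorem~\ref{thm:counter} with $r=n-1$, any proof of it for $n\ge8$ must use more about monomial curves than the shape of the canonical module.

Both theorems come from one construction. The presentation of $R+Rt^\alpha$, which was used in \cite[Theorem~3.4]{KoM}, defines a curve $C$ in the projective line over $S_\n$. We show that \textup{(AP)} makes $C$ Gorenstein with canonical sheaf $\cO_C(n-2)$. This is also the canonical sheaf of a complete intersection of $n$ linear forms, and \textup{(PP)} says that $C$ is such a complete intersection. The ideals $J_h$ and $J_{h^+}$ define two fibers of $C$ over $\PP^1_k$. For Theorem~\ref{thm:main}, we show that double links can be carried out on the whole curve while one fiber is kept fixed. For Theorem~\ref{thm:counter}, we build a curve of the same kind from a Gorenstein monomial ideal of height four.

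Section~\ref{sec:prelim} collects the facts we need on semigroups, linkage, and sheaves. The curve $C$ is constructed in Section~\ref{sec:curve}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:licci}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

We begin with the arithmetic consequences of \textup{(AP)}.

\begin{lemma}[{\cite[Lemmas~2.2 and~3.1]{KoM}; see also \cite[Lemma~3.3]{Kien}}]\label{lem:semigroup}
Assume \textup{(AP)}, and let $s\in H$.
\begin{enumerate}
\item We have $h,h^+\in H$ and $\alpha\notin H$.
\item We have $s+\alpha\in H$ if and only if $h-s\notin H$, and $s-\alpha\in H$ if and only if $h^+-s\notin H$.
\item If $s+q\alpha\in H$ for some $1\le q\le n-1$, then $s+j\alpha\in H$ for $0\le j\le q$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorem~3.7]{Kien}}]\label{thm:kien}
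If \textup{(AP)} holds and $h$ has a unique factorization, then \textup{(PP)} holds.
\end{theorem}

We turn to linkage. Let $(A,\m)$ be a regular local ring and $I$ an ideal of height $c$ such that $A/I$ is Cohen--Macaulay. If $\fa\subseteq I$ is a complete intersection of height $c$, the \emph{link} $I'=\fa:I$ satisfies $\fa:I'=I$ and $I'/\fa\cong\omega_{A/I}$. Moreover, either $I'=A$ or $A/I'$ is Cohen--Macaulay of the same dimension \cite{PS}. The ideal $I$ is \emph{licci} if finitely many links lead from $I$ to a complete intersection. We write $\mu(I)$ for its minimal number of generators. If $A/I$ is Gorenstein, then $\mu(I)\ne c+1$ by a theorem of Kunz \cite{Kunz}. The next facts are standard.

\begin{lemma}\label{lem:licci}
Let $A$ and $I$ be as above.
\begin{enumerate}
\item If $x\in\m\setminus\m^2$ is regular on $A/I$ and the image of $I$ in $A/(x)$ is licci, then $I$ is licci.
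\item If $I$ is licci and $\mathfrak p\supseteq I$ is prime, then $I_{\mathfrak p}$ is licci.
\item If $A/I$ is Artinian Gorenstein and $\edim A/I\le3$, then $I$ is licci.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift the regular sequence of the first link to $I$. The element $x$ is regular modulo the resulting link. Since canonical modules commute with reduction modulo $x$, this link reduces to the given one. Continue in the same way. The last ideal is a complete intersection because its reduction is.

(2) Localize a chain of links. If some ideal becomes the unit ideal, then the one before it becomes a complete intersection.

(3) Choose $x_1,\ldots,x_s\in I$, part of a regular system of parameters, such that $A/(x_1,\ldots,x_s)$ has dimension at most three. The image of $I$ in this ring is licci by \cite{Watanabe}. Lift its links by adjoining $x_1,\ldots,x_s$ to each regular sequence.
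\end{proof}

Let $I=(F_1,\ldots,F_a)$, let $Z=(Z_{ij})$ be a $c\times a$ matrix of indeterminates, and put $A(Z)=A[Z]_{\m A[Z]}$. The elements $G_i=\sum_jZ_{ij}F_j$ form a regular sequence, and
\[
\univ^1(I)=(G_1,\ldots,G_c):IA(Z)
\]
is the first \emph{universal link} of $I$. It is the unit ideal when $I$ is a complete intersection. Higher universal links $\univ^j(I)$ are defined by iteration. Up to adjoining indeterminates and isomorphism, they do not depend on the chosen generators \cite[Section~2]{HU}.

\begin{theorem}[{Huneke--Ulrich \cite[Theorem~2.9]{HU}}]\label{thm:HU}
If $A/\m$ is infinite and $I$ is licci, then $\univ^j(I)$ is a complete intersection for some $j\ge0$.
\end{theorem}

Finally, put
\[
Q=S_\n,\qquad P=\PP^1_Q=\Proj Q[y_0,y_1].
\]
Let $E\cong\PP^1_k$ be the closed fiber of $P$ and $\eta$ its generic point. Every closed point of $P$ lies on $E$. The local ring $\cO_{P,\eta}$ is regular of dimension $n$, with maximal ideal generated by $X_1,\ldots,X_n$.

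The functor $\hml^1(P,-)$ is right exact on coherent sheaves. In particular, $\hml^1(\cF)=0$ whenever $\cF$ is a quotient of a sum of sheaves $\cO_P(j)$ with $j\ge-1$. Conversely, if $\hml^1(\cF(-1))=0$, then the resolution of the diagonal gives an exact sequence
\begin{equation}\label{eq:beilinson}
\hml^0(\cF(-1))\otimes_Q\cO_P(-1)\longrightarrow\hml^0(\cF)\otimes_Q\cO_P\longrightarrow\cF\longrightarrow0,
\end{equation}
whose first map sends $s$ to $y_0s\otimes y_1-y_1s\otimes y_0$. Such a sheaf $\cF$ is therefore globally generated.

For a Cohen--Macaulay subscheme $C\subseteq P$ of codimension $n$, put $\omega_C=\mathcal Ext^n(\cO_C,\cO_P(-2))$. Since $\hml^1(\cO_C(j))=0$ for $j\ge0$, Grothendieck duality for $P\to\Spec Q$ gives
\begin{equation}\label{eq:duality}
\hml^i(\omega_C(-j))\cong\Ext_Q^{n-1+i}\bigl(\hml^0(\cO_C(j)),Q\bigr)\qquad(i\in\mathbb Z,\ j\ge0).
\end{equation}

\section{Gorenstein curves and pseudo-Frobenius numbers}\label{sec:curve}

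\begin{definition}\label{def:admissible}
Let $r\ge2$. A closed subscheme $C\subseteq P$ with ideal sheaf $\cI$ is \emph{admissible of type $r$} if
\begin{enumerate}
\item $E\subseteq C$,
\item $\hml^1(\cI)=0$, and
\item $C$ is Cohen--Macaulay of codimension $n$, and $\omega_C\cong\cO_C(r-1)$.
\end{enumerate}
We then put $R_C=\hml^0(\cO_C)=Q/\hml^0(\cI)$ and $\mu(C)=\mu(\cI_\eta)$.
\end{definition}

By (2), the sheaf $\cI(1)$ is globally generated, so $C$ is defined by linear forms in $y_0,y_1$ with coefficients in $\n$. The ring $\cO_{C,\eta}$ is Artinian Gorenstein, and $\mu(C)\ge n$.

\begin{lemma}\label{lem:ring}
Let $C$ be admissible of type $r$. Then $R_C$ is Cohen--Macaulay of dimension one. Its canonical module is $\hml^0(\cO_C(r-1))$, and it is minimally generated by the $r$ monomials of degree $r-1$ in $y_0,y_1$. Furthermore,
\[
\beta^Q_{n-2}(R_C)\ge(r-1)\mu(C).
\]
\end{lemma}

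\begin{proof}
We have $\hml^1(\omega_C)=\hml^1(\cO_C(r-1))=0$. By \eqref{eq:duality}, the module $\Ext_Q^i(R_C,Q)$ vanishes for $i\ne n-1$ and equals $\hml^0(\cO_C(r-1))$ for $i=n-1$. Hence $R_C$ is Cohen--Macaulay of dimension one, and we have an exact sequence
\[
0\longrightarrow\hml^0(\cI(r-1))\longrightarrow Q^r\longrightarrow\omega_{R_C}\longrightarrow0.
\]
The $r$ generators are minimal because $\cI\subseteq\n\cO_P$. The minimal resolutions of $R_C$ and $\omega_{R_C}$ are dual to each other, so $\beta_{n-2}^Q(R_C)$ is the minimal number of generators of $\hml^0(\cI(r-1))$.

Put $\cT=\cI/\n\cI$. This is a sheaf of rank $\mu(C)$ on $E$ with $\hml^1(\cT)=0$. The sheaf $\n\cI(r-1)$ is globally generated, so its $\hml^1$ vanishes. Thus $\hml^0(\cI(r-1))$ maps onto the $k$-vector space $\hml^0(\cT(r-1))$, whose dimension is at least
\[
\chi(\cT(r-1))=\chi(\cT)+(r-1)\mu(C)\ge(r-1)\mu(C).\qedhere
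\]
\end{proof}

Now assume \textup{(AP)}. Put $u=t^\alpha$ and $L_j=R+Ru+\cdots+Ru^j$ for $j\ge0$. Then $L_{n-2}$ is a canonical module of $R$. We use the same symbols for the localizations of these modules at $\n$. Let $\mathfrak I\subseteq S[y_0,y_1]$ be generated by $I_H$ and the forms
\[
py_1-qy_0,\qquad p,q\text{ monomials with }\deg q=\deg p+\alpha.
\]
Let $C_H\subseteq P$ be the subscheme defined by $\mathfrak I$.

\begin{theorem}\label{thm:curve}
The subscheme $C_H$ is admissible of type $n-1$, and $\hml^0(\cO_{C_H}(j))=L_j$ for $0\le j\le n-1$. Its intersections with $y_0=0$ and $y_1=0$ are $\Spec Q/J_hQ$ and $\Spec Q/J_{h^+}Q$, respectively.
\end{theorem}

\begin{proof}
Write $C=C_H$. The last assertion is Lemma~\ref{lem:semigroup}~(2). Since $\alpha\notin H$, all the monomials $p$ and $q$ lie in $\n$, so $E\subseteq C$. The generators of $\mathfrak I$ have degree at most one in $y_0,y_1$, so $\hml^1(\cI(j))=0$ for $j\ge0$.

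Let $T_j$ be the part of $S[y_0,y_1]/\mathfrak I$ of degree $j$ in $y_0,y_1$. Substituting $y_0=1$ and $y_1=u$ gives a surjection $T_j\to L_j$. It is homogeneous if we give $y_0$ and $y_1$ the degrees $0$ and $\alpha$. The component of $T_j$ of degree $d$ is spanned by the elements
\[
t^{d-i\alpha}y_0^{j-i}y_1^i\qquad(0\le i\le j,\ d-i\alpha\in H),
\]
and two of them with consecutive indices are equal. For $j\le n-1$, the indices that occur form an interval by Lemma~\ref{lem:semigroup}~(3). Hence $T_j\cong L_j$ for these $j$. The substitution also kills the saturation of $\mathfrak I$ with respect to $(y_0,y_1)$. After localizing, this isomorphism therefore factors through the surjection $T_j\to\hml^0(\cO_C(j))$. It follows that $\hml^0(\cO_C(j))=L_j$.

Over the generic point of $\Spec R_\n$, the scheme $C$ is the single point $y_1=uy_0$. So $C$ has dimension one. A nonzero subsheaf of $\cO_C$ of finite length would give a nonzero submodule of $\hml^0(\cO_C)=R_\n$ of finite length. There is none, so $C$ is Cohen--Macaulay of codimension $n$.

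It remains to determine $\omega_C$. We first check that
\[
L_{n-2}:L_1=L_{n-3}.
\]
The inclusion $\supseteq$ is clear. Suppose that $t^z$ and $t^{z+\alpha}$ lie in $L_{n-2}$ but $t^z\notin L_{n-3}$. Then $z-(n-2)\alpha\in H$ and $z+\alpha\in H$. Lemma~\ref{lem:semigroup}~(3) gives $z\in H$, a contradiction.

The modules $L_0$ and $L_1$ are maximal Cohen--Macaulay over $R$. Hence \eqref{eq:duality} gives
\[
\hml^1(\omega_C(-1))=0,\qquad
\hml^0(\omega_C(-1))=L_{n-2}:L_1=L_{n-3},\qquad
\hml^0(\omega_C)=L_{n-2}.
\]
By naturality, the maps $L_{n-3}\to L_{n-2}$ induced by $y_0$ and $y_1$ are multiplication by $1$ and $u$. The sheaf $\cO_C(n-2)$ has the same three cohomology modules and the same two maps. The presentation \eqref{eq:beilinson} now shows that $\omega_C\cong\cO_C(n-2)$.
\end{proof}

\section{Linkage and the licci case}\label{sec:licci}

Extending $k$ does not affect \textup{(PP)}, the Betti numbers, or the complete intersection property, and it preserves licci ideals and admissible subschemes. We may therefore assume in this section that $k$ is infinite.

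Let $C$ be admissible of type $n-1$. Suppose that $G_1,\ldots,G_n\in\hml^0(\cI(1))$ define a subscheme $Y$ of codimension $n$. Then $\hml^1(\cI_Y)=0$ and $\omega_Y\cong\cO_Y(n-2)$. Consequently
\[
(\cI_Y:\cI)/\cI_Y\cong\omega_C\otimes\omega_Y^{-1}\cong\cO_C.
\]
The generator of this sheaf is a global section of $\cO_Y$, and it lifts to an element $f\in Q$ because $\hml^1(\cI_Y)=0$. Thus
\begin{equation}\label{eq:link}
\cI_Y:\cI=\cI_Y+(f),\qquad \cI=\cI_Y:f.
\end{equation}
The point is that $f$ does not involve $y_0,y_1$. It is therefore a unit either at every point of $E$ or at none.

\begin{lemma}\label{lem:generic-ci}
If $C$ is admissible of type $n-1$ and $\mu(C)=n$, then $C$ is defined by $n$ linear forms.
\end{lemma}

\begin{proof}
Choose finitely many global sections generating $\cI(1)$, and let $G_1,\ldots,G_n$ be general $k$-linear combinations of them. As $k$ is infinite, these define a subscheme $Y$ of codimension $n$ and generate $\cI_\eta$. The element $f$ of \eqref{eq:link} is then a unit at $\eta$. So $f\notin\n$ and $C=Y$.
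\end{proof}

The next proof uses a global version of the tight double links of Kustin and Miller \cite{KustinMiller}.

\begin{proposition}\label{prop:double-link}
Let $C$ be admissible of type $n-1$ with $\mu(C)>n$. Over a purely transcendental extension of $k$, there is an admissible subscheme $C''$ of type $n-1$ such that $\mu(C'')>n$ and the ideal of $C''$ at $\eta$ is a second universal link of $\cI_\eta$.
\end{proposition}

\begin{proof}
Adjoining indeterminates $Z$ to $k$ replaces $\cO_{P,\eta}$ by $\cO_{P,\eta}(Z)$. We make such extensions without changing notation.

Let $G_1,\ldots,G_n$ be linear combinations, with indeterminate coefficients, of global sections generating $\cI(1)$. They define a subscheme $Y$ of codimension $n$. Take $f$ as in \eqref{eq:link}. Since $\mu(C)>n$, we have $C\ne Y$, so $f\in\n$. The ideal $\cI'=\cI_Y+(f)$ defines a Cohen--Macaulay subscheme $C'\subseteq Y$ of codimension $n$, and $\cI'_\eta=\univ^1(\cI_\eta)$.

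The scheme $Y$ has finitely many components. We can therefore choose a nonzero form $\ell$ in $y_0,y_1$, of degree one with coefficients in $k$, that vanishes on none of them. It is a nonzerodivisor on $\cO_Y$, $\cO_C$, and $\cO_{C'}$.

The sections $G_1,\ldots,G_n,\ell f$ generate $\cI'$ at $\eta$, and they generate an ideal of codimension $n$ on $P$. Take $n$ linear combinations of them with indeterminate coefficients. After multiplying by the inverse of the first $n\times n$ block of the coefficient matrix, these become
\[
G_i'=G_i+c_i\ell f\qquad(1\le i\le n)
\]
with $c_i$ in the extended field. They define a subscheme $Y'$ of codimension $n$, and
\begin{equation}\label{eq:same}
\cI_{Y'}+(f)=\cI',\qquad \cI_{Y'}+(\ell)=\cI_Y+(\ell).
\end{equation}
Let $C''$ be defined by $\cI''=\cI_{Y'}:\cI'=\cI_{Y'}:f$. By construction, $\cI''_\eta=\univ^2(\cI_\eta)$.

We check that $C''$ is admissible. It is Cohen--Macaulay of codimension $n$ at each of its points. Both $Y$ and $Y'$ have canonical sheaf $\cO(n-2)$, so
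\[
\omega_{C''}(2-n)\cong\cI'/\cI_{Y'}=f\cO_{Y'}\cong\cO_{C''},
\qquad
\cI''/\cI_{Y'}\cong\omega_{C'}(2-n)\cong\cI/\cI_Y.
\]
The first isomorphism gives condition (3) of Definition~\ref{def:admissible}. The second gives $\hml^1(\cI''/\cI_{Y'})=0$, and hence condition (2). If $\cI''_\eta$ were the unit ideal, then $(\cI/\cI_Y)_\eta$ would be cyclic. This would force $\mu(C)=n+1$, contrary to Kunz's theorem. Thus $E\subseteq C''$.

Finally, we show that $\mu(C'')>n$. Since $\ell$ is a nonzerodivisor on $\cO_{C'}$, the sequences
\[
0\to\cO_C\xrightarrow{\,f\,}\cO_Y\to\cO_{C'}\to0,
\qquad
0\to\cO_{C''}\xrightarrow{\,f\,}\cO_{Y'}\to\cO_{C'}\to0
\]
remain exact modulo $\ell$. Together with \eqref{eq:same}, this gives
\[
\cI+(\ell)=(\cI_Y+(\ell)):f=(\cI_{Y'}+(\ell)):f=\cI''+(\ell).
\]
Suppose that $\mu(C'')=n$. By Lemma~\ref{lem:generic-ci}, the ideal $\cI''$ is generated by $n$ forms. Let $\xi\in E$ be the zero of $\ell$. The image of $\cI_\xi$ modulo $\ell$ is then generated by $n$ elements. This image is $\cI_\xi/\ell\cI_\xi$, because $\ell$ is a nonzerodivisor on $\cO_C$. Hence $\cI_\xi$ and its localization $\cI_\eta$ are generated by $n$ elements, a contradiction.
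\end{proof}

\begin{theorem}\label{thm:licci}
If $C$ is admissible of type $n-1$ and $\cI_\eta$ is licci, then $C$ is defined by $n$ linear forms.
\end{theorem}

\begin{proof}
Suppose that $\mu(C)>n$. By induction using Proposition~\ref{prop:double-link}, each $\univ^{2j}(\cI_\eta)$ is a proper ideal and is not a complete intersection. No odd universal link is a complete intersection either, since the next link would be the unit ideal. This contradicts Theorem~\ref{thm:HU}. So $\mu(C)=n$, and Lemma~\ref{lem:generic-ci} applies.
\end{proof}

We return to numerical semigroups. For the rest of this section, assume \textup{(AP)} and let $C=C_H$.

\begin{lemma}\label{lem:ci-pp}
If $C$ is defined by $n$ linear forms, then \textup{(PP)} holds.
\end{lemma}

\begin{proof}
The sheaf $\cT=\cI/\n\cI$ is a quotient of $\cO_E(-1)^n$ of rank $n$, so it is isomorphic to $\cO_E(-1)^n$. Hence $\hml^0(\cT)=0$, and $I_H\subseteq\hml^0(\n\cI)$. Restricting to $y_0=0$ gives $I_HQ\subseteq\n J_hQ$. By the graded Nakayama lemma, $J_h$ is generated by monomials. If $p\ne p'$ were monomials of degree $h$, then $p-p'$ would lie in $J_h$ while $p$ would not. So $h$ has a unique factorization, and Theorem~\ref{thm:kien} gives \textup{(PP)}.
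\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the further condition
\begin{enumerate}
\item[(5)] $C$ is defined by $n$ linear forms.
\end{enumerate}
It implies (1) by Lemma~\ref{lem:ci-pp}. By Theorem~\ref{thm:curve}, it also makes $J_h$ and $J_{h^+}$ complete intersections, so it implies (2) and (3).

If (1) holds, the Eagon--Northcott complex gives $\beta^S_{n-2}(R)=n(n-2)$, which is less than $n^2-4$. If (4) holds, Lemma~\ref{lem:ring} gives $\mu(C)\le n+1$. Then $\mu(C)=n$ by Kunz's theorem, and Lemma~\ref{lem:generic-ci} gives (5).

Suppose that (2) holds, and let $\xi\in E$ be the point $y_0=0$. The ring $\cO_{C,\xi}$ is Cohen--Macaulay of dimension one, and its quotient by $y_0/y_1$ is the Artinian ring $Q/J_hQ$. So $y_0/y_1$ is regular on it. By Lemma~\ref{lem:licci}~(1) and (2), the ideals $\cI_\xi$ and $\cI_\eta$ are licci, and Theorem~\ref{thm:licci} gives (5). The same argument at the point $y_1=0$ shows that (3) implies (5).
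\end{proof}

To prove Corollary~\ref{cor:main}, we bound the embedding dimension of the Artinian Gorenstein ring $B=\cO_{C,\eta}$. Let $\nu$ be the number of runs consisting entirely of minimal generators, and let $e$ be the multiplicity of $H$.

\begin{proposition}\label{prop:edim}
We have $\edim B\le\nu$ and $\edim B\le e/n$.
\end{proposition}

\begin{proof}
Let $\m_B$ be the maximal ideal of $B$. The element $y_1/y_0$ is a unit of $B$. Hence two monomials whose degrees differ by $\alpha$ have images in $B$ that differ by a unit. The variables belonging to one run therefore span a subspace of $\m_B/\m_B^2$ of dimension at most one. This subspace is zero if the run contains an element that is not a minimal generator. This proves the first inequality.

For the second, let $x$ be the variable of degree $e$, and consider the exact sequence
\[
0\longrightarrow\mathcal K\longrightarrow\cO_C\xrightarrow{\ x\ }\cO_C\longrightarrow\mathcal N\longrightarrow0.
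\]
The sheaves $\mathcal K$ and $\mathcal N$ are supported on $E$, and both have length $\rho=\ell_B(B/xB)$ at $\eta$. Twisting either one by $\cO(1)$ increases its Euler characteristic by $\rho$. Since $\hml^0(\cO_C)=R_\n$ and $\hml^1(\cO_C)=0$, we have
\[
e=\dim_kR/t^eR=\chi(\mathcal N)-\chi(\mathcal K).
\]
Now $\hml^1(\mathcal N(-1))=0$, so $\chi(\mathcal N)\ge\rho$. On the other hand, $\hml^0(\mathcal K(n-1))$ is a submodule of the torsion-free module $L_{n-1}$ and is killed by $x$. So it is zero, and $\chi(\mathcal K)\le-(n-1)\rho$. Thus $e\ge n\rho$. Finally, $\rho\ge1+\edim B/xB\ge\edim B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\edim B\le3$, then \textup{(PP)} follows from Lemma~\ref{lem:licci}~(3), Theorem~\ref{thm:licci}, and Lemma~\ref{lem:ci-pp}. Proposition~\ref{prop:edim} therefore settles cases (2) and (4).

(3) The canonical module $L_{n-2}$ is spanned by the monomials with exponents in $K=H+\{0,\alpha,\ldots,(n-2)\alpha\}$. Its trace is spanned by the monomials with exponents in $\tr(H)=K+\{z\mid z+K\subseteq H\}$. Every element of $\tr(H)$ thus lies in a run with at least $n-1$ elements. If some run of minimal generators has at least $n-1$ elements, then $\nu\le2$. Otherwise the $\nu$ runs of minimal generators and the run $\{0\}$ are all disjoint from $\tr(H)$, so $\nu\le\res(H)-1\le3$. In either event, case (2) applies.

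(1) Let $\Lambda$ be the set of indices whose coefficient is not the same in all factorizations of $h$. For $i\notin\Lambda$, let $u_i$ be the common coefficient of $a_i$. A monomial lies outside $J_h$ exactly when it divides a monomial of degree $h$. If two such monomials have the same degree, then one can replace the other in a monomial of degree $h$, so their exponents agree outside $\Lambda$. It follows that
\[
J_h=J'S+(X_i^{u_i+1}\mid i\notin\Lambda),\qquad J'=J_h\cap k[X_i\mid i\in\Lambda].
\]
If $\Lambda$ is empty, then $J_h$ is a complete intersection. Otherwise $J'$ is an Artinian Gorenstein ideal in at most three variables, so it is licci. Adjoining the powers $X_i^{u_i+1}$ to every regular sequence in a chain of links shows that $J_h$ is licci. Theorem~\ref{thm:main} gives \textup{(PP)}.
\end{proof}

\section{The non-monomial case}\label{sec:counter}

In this section, $k$ is algebraically closed of characteristic zero and $S=k[X_1,\ldots,X_n]$ has the standard grading. We first construct a Gorenstein ideal of height four whose generators have weight at most one, while its last syzygy has large weight. The underlying doubling construction is a variant of Murai's generalized Bier spheres \cite{Murai}.

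\begin{proposition}\label{prop:sphere}
For every $\kappa\ge2$, there are a polynomial ring $A$ and a squarefree monomial ideal $\fd\subseteq A$ with the following properties.
\begin{enumerate}
\item The ring $A/\fd$ is Gorenstein, $\fd$ has height four, and $\mu(\fd)>4$.
\item The variables of $A$ have integer weights, each positive or equal to $-1$, such that every minimal generator of $\fd$ has weight at most one.
\item The last module in the minimal free resolution of $A/\fd$ is generated in weight $\kappa+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=\kappa+1$ and $N=2\kappa+1$. With indices modulo three, let
\[
\fa=\sum_{i=1}^3w_i^a(w_i,w_{i+1})^\kappa\subseteq k[w_1,w_2,w_3].
\]
A monomial $w^b$ lies outside $\fa$ if and only if, for every $i$, either $b_i\le\kappa$ or $b_i+b_{i+1}\le2\kappa$. At most one exponent of such a monomial exceeds $\kappa$. The maximal monomials outside $\fa$ therefore have as exponent vectors the cyclic permutations of
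\[
(c,\,2\kappa-c,\,\kappa)\qquad(\kappa\le c\le2\kappa).
\]
Let $\mathcal B$ be the set obtained by adding $\mathbf 1=(1,1,1)$ to these vectors. Each $b\in\mathcal B$ has coordinate sum $3\kappa+3$, and at least two of its coordinates are $\ge a$.

Let $A=k[v,\,w_{i,j}\mid1\le i\le3,\ 1\le j\le N]$. Let $\fb\subseteq A$ be the polarization of $\fa$, obtained by replacing $w_i^c$ with $w_{i,1}\cdots w_{i,c}$. It is a radical Cohen--Macaulay ideal of height three. It contains the radical complete intersection
\[
\fc=(w_{i,1}\cdots w_{i,N}\mid1\le i\le3).
\]
The minimal primes of $\fc$ are the ideals $(w_{1,b_1},w_{2,b_2},w_{3,b_3})$. Such a prime contains $\fb$ if and only if $w^{b-\mathbf 1}\notin\fa$, and $\fc:\fb$ is the intersection of the remaining ones.

Let $p\notin\fc$ be a monomial, and let $b_i$ be the largest $j$ such that $w_{i,j}$ does not divide $p$. Then $p\in\fc:\fb$ if and only if $w^{b-\mathbf 1}\notin\fa$. Hence
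\[
\fc:\fb=\fc+(p_b\mid b\in\mathcal B),\qquad p_b=\prod_{i=1}^3\prod_{j>b_i}w_{i,j}.
\]
Define
\[
\fd=\fb+(vp_b\mid b\in\mathcal B).
\]
The ideals $\fb$ and $\fc:\fb$ have no common minimal prime, and their intersection is $\fc$. The variable $v$ is regular on $A/\fb$. So $\fd$ has height at least four, and
\[
\fd/\fb\cong v\cdot\bigl((\fc:\fb)/\fc\bigr)\cong\Ext^3_A(A/\fb,A)(-\sigma),
\]
where $\sigma$ is the multidegree of the product of all variables. The module $\Ext^3_A(A/\fb,A)$ is resolved by the dual of the resolution of $A/\fb$. A mapping cone thus gives a resolution of $A/\fd$ of length four ending in $A(-\sigma)$. Hence $A/\fd$ is Gorenstein and $\fd$ has height four. The $3(\kappa+1)$ minimal generators of $\fb$ remain minimal in $\fd$. This proves (1).

Assign the weights
\[
\wt(w_{i,a})=N,\qquad\wt(w_{i,j})=-1\quad(j\ne a),\qquad\wt(v)=\kappa-1.
\]
A minimal generator of $\fb$ is a product of $N$ variables, exactly one of which has the form $w_{i,a}$. Its weight is $N-(N-1)=1$. For $b\in\mathcal B$, the monomial $p_b$ is a product of $3N-(3\kappa+3)=3\kappa$ variables, at most one of which has the form $w_{i,a}$. Hence
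\[
\wt(vp_b)\le(\kappa-1)+N-(3\kappa-1)=1.
\]
The product of all variables has weight $3+(\kappa-1)=\kappa+2$. This proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $m=n-4$ and $\kappa=r-n+3$. Then $2m\ge n$ and $\kappa\ge2$. Take $A$ and $\fd$ from Proposition~\ref{prop:sphere}.

We work on $\PP^1_S$, and again write $E$ for the fiber over the origin. Extend the grading of $S$ by $\deg y_0=0$ and $\deg y_1=1$. The corresponding action of $k^\times$ has no finite orbit on
\[
\Omega=\PP^1_S\setminus E=\PP^1\times(\mathbb A^n\setminus\{0\}).
\]
All the subschemes and maps below are homogeneous for this grading.

\smallskip
\emph{Step 1: construction of the curve.}
Choose general quadrics $f_1,\ldots,f_m$ and general cubics $g_1,\ldots,g_m$ in $S$. Let $Y\subseteq\PP^1_S$ be defined by the forms $f_iy_1-g_iy_0$. These are general members of a linear system without base points on $\Omega$. By Bertini's theorem, $Y^\circ=Y\cap\Omega$ is smooth of dimension five, and it meets $y_0y_1=0$ in dimension four. In particular, $Y$ is a complete intersection of codimension $m$, and $\omega_Y\cong\cO_Y(m-2)$.

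The local sections $f_i/y_0$ and $g_i/y_1$ glue to a section $\zeta_i\in\hml^0(\cO_Y(-1))$. Since $2m\ge n$, the polynomials $f_i$ and $g_i$ have no common zero other than the origin. So $\zeta_1,\ldots,\zeta_m$ have no common zero on $Y^\circ$.

To each variable $w$ of $A$ we assign a section $\theta(w)\in\hml^0(\cO_Y(\wt w))$ as follows.
\begin{itemize}
\item If $\wt w=-1$, then $\theta(w)$ is a general $k$-linear combination of $\zeta_1,\ldots,\zeta_m$.
\item If $\wt w=d>0$, then $\theta(w)=\sum_{j=0}^ds_jy_0^{d-j}y_1^j$, where $s_j\in S$ is a general form of degree $d+2-j$.
\end{itemize}
Let $C\subseteq Y$ be defined by the images under $\theta$ of the generators of $\fd$. Let $\cI$ be its ideal sheaf on $\PP^1_S$. All the forms $f_i,g_i,s_j$ lie in $\n^2$, so $\cI\subseteq\n^2\cO$.

Each $\theta(w)$ is a general member of a linear system without base points on $Y^\circ$. By Bertini's theorem, the zero loci of these sections form a divisor with simple normal crossings on $Y^\circ$. The ideal $\fd$ is an intersection of primes generated by four variables each. Hence $C^\circ=C\cap\Omega$ is reduced of dimension one. Any four of the zero loci meet $y_0y_1=0$ in a finite subset of $\Omega$. This subset is stable under $k^\times$, so it is empty. Thus $y_0y_1$ vanishes nowhere on $C^\circ$.

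\smallskip
\emph{Step 2: the curve is admissible of type $r$.}
The scheme $C=C^\circ\cup E$ has dimension one, so it has codimension four in the Cohen--Macaulay scheme $Y$. Apply $\theta$ to the minimal resolution of $A/\fd$, replacing each free summand generated in weight $d$ by $\cO_Y(-d)$. By generic perfection \cite[Theorem~3.5]{BV}, the result is a locally free resolution of $\cO_C$ on $Y$. It has length four and ends in $\cO_Y(-\kappa-2)$. Hence $C$ is Cohen--Macaulay, and
\[
\omega_C\cong\omega_Y(\kappa+2)|_C\cong\cO_C(m+\kappa)=\cO_C(r-1).
\]
The sheaf $\cI_Y$ is a quotient of $\cO(-1)^m$. By Proposition~\ref{prop:sphere}~(2), the sheaf $\cI/\cI_Y$ is a quotient of a sum of sheaves $\cO(j)$ with $j\ge-1$. Therefore $\hml^1(\cI)=0$, and the restriction of $C$ to $P$ is admissible of type $r$.

We also compute $\mu(C)$. On the chart $y_0=1$, lift $\zeta_i$ to $f_i$. Then $\cI_\eta$ is the extension of the perfect ideal
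\[
(T_1,\ldots,T_m)+\fd\subseteq A[T_1,\ldots,T_m]
\]
of height $n$, under the map to $\cO_{P,\eta}$ given by $\theta$ and $T_i\mapsto f_iy_1-g_i$. This map sends every variable into the maximal ideal, and $\cI_\eta$ has height $n$. By generic perfection, the minimal resolution remains exact and minimal. Thus
\[
\mu(C)=m+\mu(\fd)>n.
\]

\smallskip
\emph{Step 3: the ring.}
Put $I=\hml^0(\cI)$ and $R=S/I=\hml^0(\cO_C)$. The ideal $I$ is homogeneous and contained in $\n^2$. By Lemma~\ref{lem:ring}, the ring $R$ is Cohen--Macaulay of dimension one.

The morphism $C^\circ\to\Spec R\setminus\{\n\}$ is proper. It is also affine, because $y_0$ does not vanish on $C^\circ$. So it is finite, and since $R=\hml^0(\cO_C)$, it is an isomorphism. Hence $R$ is generically reduced, and being Cohen--Macaulay, it is reduced. It is therefore the coordinate ring of a finite set of points that spans $\PP^{n-1}$.

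The function $u=y_1/y_0$ on $C^\circ$ is a homogeneous element of degree one in the total ring of fractions of $R$. By Lemma~\ref{lem:ring}, the canonical module of $R$ is, up to a shift, $\hml^0(\cO_C(r-1))$. This module is torsion-free and minimally generated by the monomials $y_0^{r-1-j}y_1^j$. Restricting to $C^\circ$ and dividing by $y_0^{r-1}$ proves (1).

Suppose that $I=\detid_2(M)$ for a $2\times n$ matrix $M$ with entries in $\n$. Since $I$ has height $n-1$, the Eagon--Northcott complex is a minimal resolution of $R_\n$. This gives $r=n-1$ and $\beta_{n-2}^Q(R_\n)=n(n-2)$. But Lemma~\ref{lem:ring} gives
\[
\beta_{n-2}^Q(R_\n)\ge(n-2)\mu(C)>n(n-2).
\]
This contradiction proves (2).
\end{proof}

\begin{remark}
For $r=n-1$, the curve above is admissible of type $n-1$ and is not a complete intersection. So the licci hypothesis cannot be removed from Theorem~\ref{thm:licci} when $n\ge8$. The construction does not give a numerical semigroup, because $\fd$ is a monomial ideal and the sections $\theta(w)$ are general, whereas the curves $C_H$ are defined by binomials.
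\end{remark}

Theorem~\ref{thm:counter} allows $r$ to be arbitrarily large for fixed $n$. We do not know whether this can happen for monomial curves.

\begin{question}
Let $H$ be minimally generated by $n$ elements, and suppose that $\PF(H)$ is an arithmetic progression. Must its length be at most $n-1$? Is its length at least bounded in terms of $n$?
\end{question}

\end{document}
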